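# Diffusion enhancement by reflection invariant periodic drifts: the exact threshold and a sharp upper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider simple random walk on $\mathbb Z^d$, $d\ge2$, perturbed by a periodic, reflection invariant drift in the direction $e_1$, with period $N$ in that direction. We prove that such a drift can increase the effective diffusion constant if and only if $N\ge5$. This completes a theorem of Conlon. For $d=2$, $N=5$, large drifts can enhance diffusion although small ones cannot. The largest possible enhancement factor lies between $N/12$ and $N/8+3/2$ in every dimension $d\ge 2$. The upper bound holds when the transverse motion is any finite reversible Markov chain, and in that class the constant $1/8$ is optimal. If the reflection planes pass through lattice sites, the optimal factor in that class is exactly $N^2/(8(N-2))$ for $N\ge4$.

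## 1. Introduction

### 1.1 The problem and previous results

Let $b:\mathbb Z^d\to\mathbb R$ have periods $L_1,\dots,L_d$ and satisfy $|b|<1/(2d)$. Consider the walk that jumps from $x$ to $x\pm e_1$ at rate $\frac1{2d}\pm b(x)$, and to $x\pm e_j$, $j\ge2$, at rate $\frac1{2d}$. Write $N=L_1$. Conlon [1] studied this walk under the reflection condition

$$b(x_1,y)=-b(N-1-x_1,y),\qquad y\in\mathbb Z^{d-1}.\tag{1.1}$$

He proved homogenization, with an effective diffusion constant $q(b)$ in the direction $e_1$, where $q(0)=1/(2d)$. His Theorem 1.2 states the following.

* One has $q(b)\le q(0)$ if $d=1$, if $N=2$, or if $(d,N)=(2,4)$.
* If $d\ge2$ and $N\ge6$ is even, then $q(b)>q(0)$ for some $b$.

The proof for $(d,N)=(2,4)$ is long and uses numerical values of a Green's function. For $d\ge3$, $N=4$, the inequality is proved in [1] only for sufficiently small $b$. The examples of enhancement are also perturbative.

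To my knowledge these are the best previous results on this problem. They leave open the case $N=4$ for $d\ge3$, the odd periods, and the possible size of the enhancement.

### 1.2 New results on $\mathbb Z^d$

We also treat the other lattice reflection,

$$b(x_1,y)=-b(-x_1,y),\tag{1.2}$$

which for odd $N$ is a translate of (1.1). Let $S_d(N)$ be the supremum of $q(b)/q(0)$ over all $L_2,\dots,L_d$ and all $b$ satisfying (1.1). Define $S^0_d(N)$ in the same way using (1.2).

**Theorem 1.** *Let $d\ge2$.*

1. *If $N\le4$, then $q(b)<q(0)$ for every $b\not\equiv0$ satisfying (1.1) or (1.2).*
2. *If $N\ge5$, then*
$$1<\max\Big\{\frac{2N^2}{(N+2)^2},\ \frac N{12}\Big\}\le S_d(N)\le\frac N8+\frac32,$$
*and the same bounds hold for $S_d^0(N)$. In particular, enhancement is possible if and only if $N\ge5$.*
3. *Let $d=2$, $N=5$, and assume (1.1). Then $q(b)\le q(0)$ whenever $4\|b\|_\infty\le\sqrt5-2$. For each $\varepsilon\in(20/21,1)$ there is a $b$ with $4\|b\|_\infty=\varepsilon$ and $q(b)>q(0)$.*
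4. *For even $N\ge4$ one has $S_d^0(N)\le N^2/(8(N-2))$, with equality for $N=4,6,8$. Thus $S_d^0(6)=9/8$ and $S_d^0(8)=4/3$.*

### 1.3 Arbitrary reversible transverse motion

Theorem 1 is deduced from results that use no lattice structure in the transverse directions. Let $Y$ be a finite set carrying an irreducible Markov chain with rates $w(y,y')$, reversible with respect to a probability measure $\pi$. Put

$$Af(y)=\sum_{y'}w(y,y')\,(f(y)-f(y')),\qquad \langle f\rangle=\sum_y\pi(y)f(y).$$

Then

$$\langle f\,Ag\rangle=\tfrac12\sum_{y,y'}\pi(y)w(y,y')\,(f(y)-f(y'))(g(y)-g(y')).\tag{1.3}$$

So $A$ is self-adjoint and nonnegative, and $\langle Ag\rangle=0$. Let $\|A\|$ be its largest eigenvalue.

Let $\Lambda$ be $\mathbb Z$ or $\mathbb Z+\frac12$. For a function $f$ on $\Lambda\times Y$ write $f_x=f(x,\cdot)$. For $\beta:\Lambda\times Y\to(-1,1)$ define

$$(\mathcal L_\beta f)_x=(1+\beta_x)(f_{x+1}-f_x)+(1-\beta_x)(f_{x-1}-f_x)-Af_x.$$

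Call $\beta$ *admissible* if $\beta_{x+N}=\beta_x$ and $\beta_{-x}=-\beta_x$. Such a drift is odd about both *mirrors*, $0$ and $\ell=N/2$. Let $\nu\in\{0,1,2\}$ be the number of these two points that do not belong to $\Lambda$. If $X_t$ is the first coordinate of the process generated by $\mathcal L_\beta$, put

$$D(\beta)=\lim_{t\to\infty}\frac{\mathbb E X_t^2}{2t}.$$

To recover the walk on $\mathbb Z^d$, let $Y$ be the transverse discrete torus, $-A$ its Laplacian, and $\beta=2d\,b$. Then $D(\beta)=q(b)/q(0)$. Condition (1.1) corresponds to $\Lambda=\mathbb Z+\frac12$, with $x=x_1+\frac12$. Condition (1.2) corresponds to $\Lambda=\mathbb Z$.

**Theorem 2.** *Fix $\Lambda$ and $N\ge5$. Let $D^*$ be the supremum of $D(\beta)$ over all transverse chains as above and all admissible $\beta$. Then*

$$\frac{N^2}{8(N-2)}\le D^*\le\frac{N^2}{8(N-2-\nu)}.$$

*In particular, $D^*=N^2/(8(N-2))$ if $\nu=0$, and $D^*=N/8+O(1)$ in all cases.*

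**Theorem 3.** *Let $N\ge2$, $\kappa=\max\{0,\cos(2\pi/N)\}$ and $\gamma=2-\kappa(2+\|A\|)$. If $\beta$ is admissible and*

$$2(1+\kappa)\|\beta\|_\infty^2\le\gamma,\tag{1.4}$$

*then $D(\beta)\le1$. If moreover (1.4) is strict and $\beta\not\equiv0$, then $D(\beta)<1$. Conversely, if $\gamma<0$, there are arbitrarily small admissible $\beta$ with $D(\beta)>1$.*

For $2\le N\le4$ we have $\kappa=0$, so (1.4) holds strictly for every admissible drift and every transverse chain.

Two questions are not settled here: the exact value of $D^*$ when $\nu>0$, and the asymptotic constant for the isotropic lattice, which Theorem 1 confines to $[1/12,1/8]$.

### 1.4 Method and credit

We express $D(\beta)$ as a conserved bilinear form in the harmonic coordinates for $\beta$ and $-\beta$. The duality between these two drifts appears in [1, §4]. It is a form of Siegmund duality [5]; see also Guéneau and Touzo [4]. Frydel [3] recently gave a position-independent formula for the diffusivity of a continuum particle whose internal state is redrawn at Poisson times. Lemma 5 below is its analogue for lattice walks with a general reversible transverse chain. Our two-state examples are lattice versions of the switching sawtooth potential solved by Dubkov and Spagnolo [2]. The converse in Theorem 3 is Conlon's perturbative argument.

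The new ingredients are three inequalities: a nonperturbative spectral estimate (§3), a telescoping bound based on a piecewise quadratic potential (§4), and a comparison principle for the bilinear form (§5).

## 2. A conserved bilinear form

Write $\nabla f_x=f_{x+1}-f_x$ and $\delta f_x=\frac12(f_{x+1}-f_{x-1})$. Define

$$\Omega_x(f,g)=\langle\nabla f_x\,\nabla g_x\rangle-\tfrac12\langle f_{x+1}\,Ag_x+f_x\,Ag_{x+1}\rangle.$$

This form is symmetric and vanishes if either argument is constant.

**Lemma 4.** *Let $\beta:\Lambda\times Y\to(-1,1)$ be arbitrary.*

*(a) If $\mathcal L_{-\beta}g=0$ at $x$, then*

$$(1+\beta_x)\delta g_x=\nabla g_x-\tfrac12Ag_x,\qquad(1-\beta_x)\delta g_x=\nabla g_{x-1}+\tfrac12Ag_x.\tag{2.1}$$

*If $\mathcal L_{-\beta}g=0$ at $x$ and $x+1$, then for every $f$,*

$$\Omega_x(f,g)=\big\langle(1+\beta_x)\,\delta g_x\,f_{x+1}-(1-\beta_{x+1})\,\delta g_{x+1}\,f_x\big\rangle.\tag{2.2}$$

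*(b) Suppose $\mathcal L_\beta f=0$ and $\mathcal L_{-\beta}g=0$ at $x$. Put $a=\nabla f_x$, $a'=\nabla f_{x-1}$, $c=\nabla g_x$, $c'=\nabla g_{x-1}$. Then*

$$\Omega_{x-1}(f,g)=\Omega_x(f,g)=\Big\langle\frac{1+\beta_x}2\,ac'+\frac{1-\beta_x}2\,a'c\Big\rangle-\langle f_x\,Ag_x\rangle.\tag{2.3}$$

*Proof.* In the notation of (b), the two equations read

$$Af_x=(1+\beta_x)a-(1-\beta_x)a',\qquad Ag_x=(1-\beta_x)c-(1+\beta_x)c'.\tag{2.4}$$

The second gives (2.1). Substituting (2.1) into the right side of (2.2) gives the definition of $\Omega_x$.

For (b), self-adjointness of $A$ yields

$$\begin{aligned}\Omega_x(f,g)&=\langle ac-\tfrac12(a\,Ag_x+c\,Af_x)\rangle-\langle f_xAg_x\rangle,\\ \Omega_{x-1}(f,g)&=\langle a'c'+\tfrac12(a'Ag_x+c'Af_x)\rangle-\langle f_xAg_x\rangle.\end{aligned}$$

Inserting (2.4) in either line gives (2.3). ∎

Now let $\beta$ be admissible. For $N$-periodic $f$, let $[f]$ be the average of $\langle f_x\rangle$ over a period.

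The chain generated by $\mathcal L_\beta$ on $(\Lambda/N\mathbb Z)\times Y$ is irreducible, so periodic solutions of $\mathcal L_\beta f=0$ are constant. Also, $\mathcal L_\beta$ commutes with the reflection $x\mapsto-x$. It is therefore invertible on the finite-dimensional space of odd periodic functions. Let $u,v$ be the odd periodic solutions of

$$\mathcal L_\beta u=-2\beta,\qquad\mathcal L_{-\beta}v=2\beta.$$

The *harmonic coordinates* $h=x+u$ and $k=x+v$ satisfy $\mathcal L_\beta h=0$ and $\mathcal L_{-\beta}k=0$. Moreover,

$$h_{-x}=-h_x,\qquad h_{N-x}=N-h_x,\tag{2.5}$$

and likewise for $k$.

**Lemma 5.** *The functions $h$ and $k$ are strictly increasing in $x$. The limit $D(\beta)$ exists, and $D(\beta)=\Omega_x(h,k)$ for every $x\in\Lambda$.*

*Proof.* Put $\rho=\delta k$. This function is periodic and $[\rho]=1$. By (2.1),

$$(1+\beta_{x-1})\rho_{x-1}+(1-\beta_{x+1})\rho_{x+1}=2\rho_x+A\rho_x.$$

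Thus $\rho$ is the invariant density of the periodic chain, and so $\rho>0$. Again by (2.1),

$$(2+\tfrac12A)\nabla k_x=(1+\beta_x)\rho_x+(1-\beta_{x+1})\rho_{x+1}>0.$$

At a point of $Y$ where $\nabla k_x$ is minimal, $A\nabla k_x\le0$. Hence $\nabla k_x>0$. Replacing $\beta$ by $-\beta$ gives $\nabla h_x>0$.

Along the process, $h$ is a martingale with bounded jumps and bounded jump rates. Hence $\mathbb EX_t^2=O(1+t)$. Direct computation gives

$$\mathcal L_\beta(x^2+2xu)=2+2(1+\beta_x)u_{x+1}-2(1-\beta_x)u_{x-1},$$

which is periodic. The expectation of $2xu$ at time $t$ is $O(\sqrt{1+t})$. Dynkin's formula and ergodicity therefore give

$$D(\beta)=1+\big[\rho_x\big((1+\beta_x)u_{x+1}-(1-\beta_x)u_{x-1}\big)\big].\tag{2.6}$$

On the lattice, (2.6) is $2d$ times Conlon's formula $q(b)=\frac1{2d}+2\langle\varphi^*\psi\rangle$, with $\rho=\varphi^*$ and $u=2\varphi$ in his notation.

By (2.2) and a shift of $x$, the second term in (2.6) is the period average of $\Omega_x(u,k)$. The first term is the period average of $\Omega_x(h-u,k)=\langle\nabla k_x\rangle$. So $D(\beta)$ is the period average of $\Omega_x(h,k)$, which is independent of $x$ by (2.3). ∎

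## 3. Proof of Theorem 3

Let $Cf_x=\frac12(f_{x+1}+f_{x-1})$. On periodic functions, with inner product $[fg]$, consider the self-adjoint operators

$$B=2-(2+A)C,\qquad E=2-2C+A.$$

Put $m=(u+v)/2$ and $s=(u-v)/2$. We have

$$\Omega_x(h,k)=1+\langle\nabla u_x+\nabla v_x\rangle+\Omega_x(u,v).$$

Averaging over a period gives

$$D(\beta)=1+[u\,Bv]=1+[m\,Bm]-[s\,Bs].\tag{3.1}$$

Since $\mathcal L_\beta=-E+2\beta\delta$, the equations for $u$ and $v$ become

$$Em=2\beta\,\delta s,\qquad Es=2\beta(1+\delta m).\tag{3.2}$$

Expand in the orthogonal basis $e^{i\omega x}\psi(y)$, where $\omega=2\pi j/N$, $0\le j<N$, and $A\psi=\lambda\psi$. The odd functions $m$ and $s$ have no component with $j=0$. On every other component, $t=\cos\omega$ satisfies $t\le\kappa<1$. The operators $B$, $E$ and $\delta^*\delta$ have the respective eigenvalues

$$2-(2+\lambda)t,\qquad 2-2t+\lambda,\qquad 1-t^2.$$

On these components $B\le E$ and $E\ge2(1-\kappa)$. By (3.2),

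$$[m\,Bm]\le[m\,Em]\le\frac{[(Em)^2]}{2(1-\kappa)}\le\frac{2\|\beta\|_\infty^2}{1-\kappa}\,[(\delta s)^2].\tag{3.3}$$

The function $t\mapsto(2-(2+\lambda)t)/(1-t^2)$ is nonincreasing on $(-1,1)$, because its derivative has the sign of $4t-(2+\lambda)(1+t^2)\le0$. Comparing with $t=\kappa$ gives

$$2-(2+\lambda)t\ge\frac{\gamma}{1-\kappa^2}\,(1-t^2)\qquad(-1\le t\le\kappa).$$

Hence

$$[s\,Bs]\ge\frac{\gamma}{1-\kappa^2}\,[(\delta s)^2].\tag{3.4}$$

Assume (1.4) and $\beta\not\equiv0$, so that $\gamma>0$. Combining (3.1), (3.3) and (3.4),

$$1-D(\beta)\ge\Big(1-\frac{2(1+\kappa)\|\beta\|_\infty^2}{\gamma}\Big)[s\,Bs].$$

Also $[s\,Bs]\ge\gamma[s^2]$. This is positive, since by (3.2) $s=0$ would force $m=0$ and then $\beta=0$. As $D(0)=1$, the first two assertions follow.

Finally suppose $\gamma<0$, so that $\kappa=\cos(2\pi/N)>0$. Take $\beta=\varepsilon\sin(2\pi x/N)\psi(y)$, where $\psi\ne0$ and $A\psi=\|A\|\psi$. By (3.2), $s=2E^{-1}\beta+O(\varepsilon^3)$ and $m=O(\varepsilon^2)$. Thus

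$$D(\beta)=1-4\gamma\,[(E^{-1}\beta)^2]+O(\varepsilon^4)>1$$

for small $\varepsilon\ne0$. ∎

## 4. The upper bound in Theorem 2

We bound the right side of (2.3) by an expression that telescopes in $x$ for each fixed $y$.

Let $\chi(t)=\max\{-1,\min\{t,1\}\}$ and $t_+=\max\{t,0\}$. For $(\xi,\eta)\in[-1,1]^2$ define

$$P=\chi(\xi+\eta)-\eta,\qquad Q=\chi(\xi+\eta)-\xi,$$

$$W(\xi,\eta)=\tfrac12\big(\xi_+^2+\eta_+^2-(\xi+\eta-1)_+^2\big).$$

The function $W$ is symmetric, and

$$\partial_\xi W=\min\{\xi_+,\,1-\eta\}\ge0.\tag{4.1}$$

So $W$ is nondecreasing in each variable, and $0=W(-1,-1)\le W\le W(1,1)=\frac12$.

**Lemma 6.** *If $(\xi,\eta)\in[-1,1]^2$, $0\le a\le1-\xi$ and $0\le c\le1+\eta$, then*

$$ac+Pa-Qc\le W(\xi+a,\eta)-W(\xi,\eta)+W(-\xi,c-\eta)-W(-\xi,-\eta).$$

*Proof.* Put

$$R_1=W(\xi+a,\eta)-W(\xi,\eta)-Pa,\qquad R_2=W(-\xi,c-\eta)-W(-\xi,-\eta)+Qc.$$

We must show that $R_1+R_2\ge ac$.

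*Case $\xi+\eta\le-1$.* Here $P=-1-\eta$ and $Q=-1-\xi$. Monotonicity of $W$ gives $R_1\ge(1+\eta)a\ge ac$. Since $-\eta\ge1+\xi$, formula (4.1) gives

$$R_2=\int_0^c\big(\min\{(t-\eta)_+,1+\xi\}-(1+\xi)\big)\,dt=0.$$

*Case $\xi+\eta\ge1$.* The substitution $(\xi,\eta,a,c)\mapsto(-\eta,-\xi,c,a)$ preserves the hypotheses and exchanges $R_1$ and $R_2$. It reduces this case to the previous one.

*Case $|\xi+\eta|\le1$.* Here $P=\xi$ and $Q=\eta$. Put

$$\alpha_1=(a+\xi+\eta-1)_+,\qquad\alpha_2=(c-\xi-\eta-1)_+.$$

Using $(\xi+t)_+-\xi=t+(-\xi-t)_+$ and the corresponding identity for $-\eta$, we find

$$R_1=\frac{a^2}2+\int_0^a(-\xi-t)_+\,dt-\frac{\alpha_1^2}2,\qquad R_2=\frac{c^2}2+\int_0^c(\eta-t)_+\,dt-\frac{\alpha_2^2}2.$$

From $c\le1+\eta$ we get $\alpha_2\le(-\xi)_+$. From $\xi+\eta\ge-1$ we get $\alpha_2\le c$. Therefore

$$\int_0^a(-\xi-t)_+\,dt\ge\int_0^a(\alpha_2-t)_+\,dt=\frac{\alpha_2^2-(\alpha_2-a)_+^2}2\ge\frac{\alpha_2^2-(c-a)_+^2}2.$$

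Similarly $\alpha_1\le\eta_+$ and $\alpha_1\le a$, so

$$\int_0^c(\eta-t)_+\,dt\ge\frac{\alpha_1^2-(a-c)_+^2}2.$$

Adding gives $R_1+R_2\ge\frac12\big(a^2+c^2-(a-c)^2\big)=ac$. ∎

**Proposition 7.** *If $N-2-\nu>0$, then every admissible $\beta$ satisfies*

$$D(\beta)\le\frac{N^2}{8(N-2-\nu)}.$$

*Proof.* Put $\xi=2h/\ell-1$, $\eta=2k/\ell-1$ and $z_x=(\xi_x,\eta_x)$. By Lemma 5 and (2.5), both coordinates of $z_x$ increase with $x$, and $z_x\in[-1,1]^2$ for $0\le x\le\ell$. Also $\Omega_x(\xi,\eta)=4D(\beta)/\ell^2$.

The set $J=\Lambda\cap[1,\ell-1]$ consists of $n=(N-2-\nu)/2$ consecutive sites. Fix $x\in J$, and evaluate $P$ and $Q$ at $z_x$. Since $\chi$ is nondecreasing, (1.3) gives

$$\langle\chi(\xi_x+\eta_x)\,A(\xi_x+\eta_x)\rangle\ge0.$$

Equivalently,

$$-\langle\xi_x\,A\eta_x\rangle\le\tfrac12\langle P\,A\xi_x+Q\,A\eta_x\rangle.$$

Insert this in (2.3), with $f=\xi$ and $g=\eta$, and use (2.4). The result is

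$$\frac{4D(\beta)}{\ell^2}\le\Big\langle\frac{1+\beta_x}2\,(ac'+Pa-Qc')+\frac{1-\beta_x}2\,(ca'+Qc-Pa')\Big\rangle.\tag{4.2}$$

Because $x\pm1\in[0,\ell]$, Lemma 6 applies at each $y$, with increments $a$ and $c'$. Together with the monotonicity of $W$, it gives

$$\begin{aligned}ac'+Pa-Qc'&\le W(\xi_{x+1},\eta_x)-W(z_x)+W(-\xi_x,-\eta_{x-1})-W(-z_x)\\&\le W(z_{x+1})-W(z_x)+W(-z_{x-1})-W(-z_x)=:T_x.\end{aligned}$$

Exchanging $\xi$ and $\eta$ shows that $ca'+Qc-Pa'\le T_x$ as well. The weights $(1\pm\beta_x)/2$ in (4.2) are nonnegative and sum to one, so

$$4D(\beta)/\ell^2\le\langle T_x\rangle.$$

For each $y$, the sum $\sum_{x\in J}T_x$ consists of two telescoping sums, each at most $\frac12$. Hence $4nD(\beta)/\ell^2\le1$, which is the claim. ∎

## 5. A lower bound

**Proposition 8.** *Let $N\ge3$, and let $\sigma:Y\to(-1,1)$ satisfy $\langle\sigma\rangle=0$. Let $\beta$ be the admissible drift with $\beta_x=\sigma$ for $0<x<\ell$. Let $\phi$ solve $A\phi=2\sigma$, and put $\operatorname{osc}\phi=\max\phi-\min\phi$. Then*

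$$D(\beta)\ge\frac{\ell^2\,(1+\langle\phi\,A\phi\rangle)}{(\ell+\operatorname{osc}\phi)^2}.$$

*Proof.* Let $I=\Lambda\cap(0,\ell)$, and let $\bar I$ consist of $I$ and its two neighbouring sites. For $f$ on $\bar I\times Y$, define boundary values $f^0$ and $f^\ell$ by linear interpolation at $0$ and $\ell$. For example, $f^0=f_0$ if $0\in\Lambda$, and $f^0=\frac12(f_{-1/2}+f_{1/2})$ otherwise. By (2.5), $h^0=k^0=0$ and $h^\ell=k^\ell=\ell$.

*Step 1: maximum principle.* We claim that if $\mathcal L_\beta f=0$ on $I$ and $f^0,f^\ell\ge0$, then $f\ge0$ on $I$.

Suppose instead that $f$ has a negative minimum over $I\times Y$. If a minimizing point has a neighbour outside $I\times Y$, the boundary condition forces $f\ge0$ at that neighbour. So no neighbour of a minimizing point has a smaller value. The equation then forces all its neighbours to have the same value. Moving left until we leave $I$ gives a contradiction.

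It follows that the square linear system $\mathcal L_\beta f=0$ on $I$, with prescribed $f^0$ and $f^\ell$, is uniquely solvable.

*Step 2: comparison.* Let $\beta':\Lambda\times Y\to(-1,1)$ agree with $\beta$ on $I$. Suppose that $\mathcal L_{-\beta'}g=0$ and $\delta g>0$ on all of $\Lambda\times Y$. If $\mathcal L_\beta f=0$ on $I$, then by (2.3) the form $\Omega_x(f,g)$ has the same value $\Omega(f,g)$ on every bond $\{x,x+1\}\subset\bar I$. We claim that

$$f^0\ge0,\quad f^\ell\le\ell\quad\Longrightarrow\quad\Omega(f,g)\le\Omega(h,g).\tag{5.1}$$

Write $h-f=f'-f''$, where $f'$ and $f''$ solve the equation on $I$ with boundary values $(0,\ell-f^\ell)$ and $(f^0,0)$, respectively. By Step 1, both are nonnegative on $I$.

On the leftmost bond of $\bar I$ we have $f'_x\le0\le f'_{x+1}$. So (2.2), applied with $\beta'$, gives $\Omega(f',g)\ge0$. On the rightmost bond we have $f''_x\ge0\ge f''_{x+1}$, and (2.2) gives $\Omega(f'',g)\le0$. This proves (5.1).

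*Step 3: test functions.* Put $\theta=\ell/(\ell+\operatorname{osc}\phi)$ and

$$F_x=\theta\,(x+\phi-\min\phi),\qquad G_x=\theta\,(x-\phi+\max\phi).$$

Regard $\sigma$ as a drift independent of $x$. Then $\mathcal L_\sigma F=0$ and $\mathcal L_{-\sigma}G=0$ everywhere, and $\delta F=\theta>0$. Also $F^0,G^0\ge0$ and $F^\ell,G^\ell\le\ell$.

Apply (5.1) with $f=F$ and $g=k$. Then apply it to the drift $-\beta$, whose harmonic coordinate is $k$, with $f=G$, $g=F$ and $\beta'=-\sigma$. We obtain

$$D(\beta)=\Omega(h,k)\ge\Omega(F,k)=\Omega(k,F)\ge\Omega(G,F)=\theta^2\,(1+\langle\phi\,A\phi\rangle).\qquad∎$$

Suppose in particular that $\psi:Y\to\{-1,1\}$ satisfies $A\psi=\lambda\psi$ with $\lambda>0$. Take $\sigma=\varepsilon\psi$ with $0<\varepsilon<1$. Then $\phi=2\varepsilon\psi/\lambda$, and Proposition 8 gives

$$D(\beta)\ge\frac{\ell^2(1+\varepsilon^2\tau)}{(\ell+\varepsilon\tau)^2},\qquad\tau=\frac4\lambda.\tag{5.2}$$

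## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** The upper bound is Proposition 7. For the lower bound, let $Y=\{-1,1\}$, with jump rate $4/(N-4)$ in each direction, and let $\psi(y)=y$. Then $\lambda=8/(N-4)$ and $\tau=\ell-2$. Letting $\varepsilon\uparrow1$ in (5.2) gives

$$D^*\ge\frac{\ell^2(\ell-1)}{(2\ell-2)^2}=\frac{N^2}{8(N-2)}.\qquad∎$$

**Proof of Theorem 1.** All the examples below depend only on $x_1$ and $x_2$. They therefore exist in every dimension $d\ge2$, and for both choices of $\Lambda$.

*Part 1.* For $N=1$ the only admissible drift is zero. For $2\le N\le4$, apply Theorem 3 with $\kappa=0$, $\gamma=2$ and $\|\beta\|_\infty<1$.

*Part 2.* For $N=5$ we have $\nu=1$, and Proposition 7 gives $D\le25/16<5/8+3/2$. For $N\ge6$ it gives

$$D\le\frac{N^2}{8(N-4)}=\frac N8+\frac12+\frac2{N-4}\le\frac N8+\frac32.$$

For the first lower bound, take $L_2=2$ and $\psi=(-1)^{x_2}$. Then $\lambda=4$, and (5.2) becomes

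$$D(\beta)\ge\frac{N^2(1+\varepsilon^2)}{(N+2\varepsilon)^2}.\tag{6.1}$$

As $\varepsilon\uparrow1$, this tends to $2N^2/(N+2)^2$, which is at least $50/49$ for $N\ge5$.

For the second lower bound, let $M\ge2$ be even and $L_2=2M$. Let $\sigma=\varepsilon$ for $1\le x_2\le M$, and $\sigma=-\varepsilon$ for $M<x_2\le2M$. A solution of $A\phi=2\sigma$ is

$$\phi(x_2)=\varepsilon\big(x_2(M+1-x_2)-M/2\big)\quad(0\le x_2\le M+1),\qquad\phi(x_2+M)=-\phi(x_2).$$

It satisfies $\operatorname{osc}\phi=\varepsilon M^2/2$ and $\langle\phi\,A\phi\rangle=2\langle\sigma\phi\rangle=\varepsilon^2(M^2+2)/3$. Letting $\varepsilon\uparrow1$ in Proposition 8 gives

$$\min\{S_d(N),S^0_d(N)\}\ge\frac{N^2(M^2+5)}{3(N+M^2)^2}.\tag{6.2}$$

The right side exceeds $N/12$ exactly when $(N-M^2)^2<20N$. Choose $M$ even with $|M-\sqrt N|\le1$. Then $|N-M^2|\le2\sqrt N+1\le3\sqrt N$, so this condition holds.

*Part 3.* For $d=2$ we have $\|A\|\le4$ for every $L_2$. For $N=5$ we have $\kappa=(\sqrt5-1)/4$. So (1.4) holds whenever

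$$\|\beta\|_\infty^2\le\frac{1-3\kappa}{1+\kappa}=9-4\sqrt5=(\sqrt5-2)^2.$$

On the other hand, (6.1) gives $D\ge25(1+\varepsilon^2)/(5+2\varepsilon)^2$. This exceeds $1$ when $\varepsilon>20/21$.

*Part 4.* Under (1.2) with $N$ even, $\nu=0$, so the upper bound is Proposition 7. Its values for $N=4,6,8$ are $1$, $9/8$ and $4/3$. The matching lower bounds come, respectively, from $b=0$, from (6.1) as $\varepsilon\uparrow1$, and from (6.2) with $M=2$. ∎
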